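\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal H}
\newcommand{\mN}{\mathcal N}
\newcommand{\mW}{\mathcal W}
\newcommand{\mI}{\mathcal I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We give a short proof of the low energy $L^1\to L^\infty$ estimates of Green, Lane and Lyons for the massive Dirac operator with a potential on $\R^4$. At a regular threshold the evolution decays like $t^{-2}$. Otherwise it is the sum of a finite rank operator of size $1/\log t$ and a remainder of size $1/t$. The proof combines one stationary phase estimate for the free evolution with Wiener's lemma, and it treats resonances and eigenvalues together. In every case it needs only $|V(x)|\les\la x\ra^{-\delta}$ with $\delta>4$, and it bounds the rank by the number of independent resonances.
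\end{abstract}

\title[Dispersive estimates for Dirac operators]{A short proof of the low energy dispersive estimates for Dirac operators in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns the decay of solutions $\psi(x,t)\in\C^4$, $x\in\R^4$, of the Dirac equation
$$
i\partial_t\psi=\mH\psi,\qquad \mH=D_m+V,\qquad D_m=-i\alpha\cdot\nabla+m\beta .
$$
The mass $m$ is positive and $V(x)$ is a Hermitian $4\times4$ matrix. The Hermitian matrices $\alpha_0=\beta,\alpha_1,\dots,\alpha_4$ obey
\begin{equation}\label{eq:anti}
\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I .
\end{equation}
The spectrum of $D_m$ is $(-\infty,-m]\cup[m,\infty)$, and its endpoints $\pm m$ are the thresholds.

All function spaces consist of $\C^4$-valued functions on $\R^4$. We write $\la x\ra=(1+|x|^2)^{1/2}$ and $L^{2,-s}=\la x\ra^sL^2$. The notation $A\les B$ means $A\le CB$, where $C$ may depend on $m$, $V$ and the cut-offs. The projection onto the absolutely continuous subspace of $\mH$ is $P_{ac}$.

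Let $\mN_\pm$ be the space of distributional solutions of $\mH\psi=\pm m\psi$ that lie in $L^{2,-s}$ for every $s>0$. The threshold $\pm m$ is \emph{regular} if $\mN_\pm=\{0\}$. A \emph{resonance} is an element of $\mN_\pm$ that is not in $L^2$. The number of independent resonances is
$$
r_\pm=\dim\big(\mN_\pm/(\mN_\pm\cap L^2)\big).
$$

\begin{theorem}\label{thm:main}
Let $V$ be Hermitian with $|V(x)|\les\la x\ra^{-\delta}$ for some $\delta>4$. Then $r_\pm\le2$, and there is $E_0>0$ such that the following holds for every smooth $\chi$ compactly supported in $\{\lambda: ||\lambda|-m|<E_0\}$. If the thresholds are regular, then
\begin{equation}\label{eq:main reg}
\|e^{it\mH}\chi(\mH)P_{ac}\|_{L^1\to L^\infty}\les\la t\ra^{-2}.
\end{equation}
In general there are operators $F_t$ of rank at most $r_++r_-$ such that, for $t>2$,
\begin{equation}\label{eq:main sing}
\|F_t\|_{L^1\to L^\infty}\les\frac1{\log t},\qquad
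\|e^{it\mH}\chi(\mH)P_{ac}-F_t\|_{L^1\to L^\infty}\les\frac1t .
\end{equation}
In particular:
\begin{enumerate}[i)]
\item $F_t$ has rank at most four, whether or not there are threshold eigenvalues;
\item $F_t=0$ if there are threshold eigenvalues but no resonances.
\end{enumerate}
If $\chi$ is supported near one threshold only, the other threshold may be disregarded.
\end{theorem}

This contains the main theorem of Green, Lane and Lyons \cite[Theorem 1.1]{GLL}. They assume $\delta>5$ in the regular case, $\delta>4$ when there are only resonances, and $\delta>8$ when there is an eigenvalue. Their paper also has complementary high energy bounds, which we do not revisit.

Resolvent expansions at a threshold go back to Jensen and Kato \cite{JK}, and in four dimensions to Jensen \cite{Jen}. The Schr\"odinger analogue of \eqref{eq:main sing} is due to Erdo\u{g}an, Goldberg and Green \cite{EGG}; see also Green and Toprak \cite{GT}. Massive Dirac operators with threshold obstructions in dimensions two and three were treated in \cite{EG,EGT}. The proof in \cite{GLL} continues this line of work. It expands the resolvent kernel using Bessel functions, estimates the terms of a Born series in several spatial regions, and applies the Jensen--Nenciu \cite{JN} and Feshbach inversion formulas to obtain an expansion for each kind of obstruction.

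We keep track of only one property of a function of the energy, the decay of its Fourier transform. The argument has three steps.

First, the cut-off $\chi(\mH)$ is smoothing, so it is enough to work from $L^1\cap L^2$ to $L^2+L^\infty$. Between these spaces the local singularity of the resolvent kernel is harmless, and no Born series is needed.

Second, near the threshold the free resolvent is the Fourier transform of a function of size $\la t\ra^{-2}$. By Wiener's lemma this property survives inversion, which gives \eqref{eq:main reg}. At a threshold that is not regular, the same lemma applies after one rescaling, with the rate $t^{-1}(\log t)^{-2}$. Integrating this rate produces $1/\log t$.

Third, the terms that contribute $O(1/t)$ to the evolution are collected in an ideal. Modulo this ideal the free resolvent is constant, and $F_t$ is found by linear algebra.

Several of the tools are borrowed. Wiener's lemma was used for dispersive estimates by Goldberg and Schlag \cite{GS}, and in operator-valued form by Beceanu \cite{Bec1} and by Beceanu and Goldberg \cite{BG}. The works closest in method are those of Goldberg \cite{Gol} and Beceanu \cite{Bec2}, on three dimensional Schr\"odinger operators with threshold obstructions. That inversion preserves pointwise decay is classical in renewal theory \cite{CNW}. The pair $L^1\cap L^2$, $L^2+L^\infty$ appears in an argument of Ginibre reported in \cite[Section 2]{Sch}. Rescaling blocks to invert in one step is also a known device; see \cite{CHHZ}. The projections $S_1,S_2$ below and their interpretation are those of \cite{EGG,GLL}.

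Section~\ref{sec:exp} contains Wiener's lemma and the expansion of the free resolvent. We prove \eqref{eq:main reg} in Section~\ref{sec:reg} and \eqref{eq:main sing} in Section~\ref{sec:sing}. Section~\ref{sec:class}, which depends only on Section~\ref{sec:exp}, relates $S_1$ and $S_2$ to resonances and eigenfunctions.

\section{Resolvent expansions}\label{sec:exp}

The matrices $-\alpha_j,-\beta$ also satisfy \eqref{eq:anti}, so replacing $\mH$ by $-\mH$ exchanges the thresholds. The resulting reversal of time is undone by taking adjoints, which preserves ranks and $L^1\to L^\infty$ norms. It therefore suffices to treat the threshold $m$. We move it to the origin by setting
$$
H_0=D_m-m,\qquad H=H_0+V,\qquad R_0(z)=(H_0-z)^{-1},\qquad R(z)=(H-z)^{-1}.
$$
From now on $\chi\in C_c^\infty(-E_0,E_0)$, $\mN=\mN_+$ and $r=r_+$.

Let $X=L^1\cap L^2$. We identify its dual with $X^*=L^2+L^\infty$ through the $L^2$ inner product, which is linear in the first entry. Adjoints are taken in this pairing. Bounded operators $L^2\to L^2$ and $L^1\to L^\infty$ are both bounded from $X$ to $X^*$.

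\subsection{Wiener's lemma}
We use the weights
$$
w_2(t)=\frac1{\la t\ra^2},\qquad w_*(t)=\frac1{\la t\ra\log^2(2+|t|)} .
$$
Each is integrable, decreases in $|t|$, and satisfies $w(t/n)\les n^2w(t)$ uniformly in $n\ge1$. For an integrable operator-valued function $k$ on $\R$, put $\widehat k(E)=\int e^{itE}k(t)\,dt$.

\begin{defin}
Let $f(E)$ be a family of bounded operators between two Banach spaces, defined for real $E$ near $0$. We write $f\in\mW_2$ if $f=\widehat k$ near $0$ for a Bochner measurable $k$ with $\|k(t)\|\les w_2(t)$. The class $\mW_*$ is defined in the same way with $w_*$.
\end{defin}

Functions in these classes are norm continuous near $0$, and $\mW_2\subset\mW_*$. Every smooth function is in $\mW_2$, by Fourier inversion after multiplying by a cut-off.

\begin{lemma}\label{lem:wiener}
Let $\mW$ be $\mW_2$ or $\mW_*$. Then $\mW$ is closed under sums, adjoints and products. If $f\in\mW$ and $f(0)$ is invertible, then $f^{-1}\in\mW$.
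\end{lemma}

\begin{proof}
Let $w$ be the weight of $\mW$. Sums are clear, and the adjoint corresponds to $k(-t)^*$. If $n$ numbers add up to $t$, one of them has modulus at least $|t|/n$. Hence
\begin{equation}\label{eq:conv}
\|k_1*\dots*k_n(t)\|\le\sum_{j=1}^n\ \sup_{|s|\ge|t|/n}\|k_j(s)\|\prod_{i\ne j}\|k_i\|_{L^1}.
\end{equation}
The case $n=2$ gives the claim about products.

For the inverse we may assume that $f=\widehat k$ near $0$ and $f(0)=\int k=I$. Take a Schwartz function $\sigma$ with $\widehat\sigma=1$ near $0$. Put $\sigma_\eps(t)=\eps\sigma(\eps t)$ and $k_\eps=\sigma_\eps I-\sigma_\eps*k$. Then $\widehat{k_\eps}=I-f$ near $0$, and by dominated convergence
$$
\|k_\eps\|_{L^1}\le\int\|\sigma-\sigma(\cdot-\eps s)\|_{L^1}\|k(s)\|\,ds\to0\qquad\text{as }\eps\to0.
$$
Fix $\eps$ with $\|k_\eps\|_{L^1}\le\frac12$. By \eqref{eq:conv} we have $\|k_\eps(t)\|\les w(t)$, and then $\|k_\eps^{*n}(t)\|\les n^32^{-n}w(t)$ uniformly in $n$. So $\sum_{n\ge1}k_\eps^{*n}=O(w)$. The Fourier transform of this sum is $f^{-1}-I$ near $0$.
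\end{proof}

\subsection{The free resolvent}
The symbol $D(\xi)=\alpha\cdot\xi+m\beta$ satisfies $D(\xi)^2=m^2+|\xi|^2$. Thus $D(\xi)-m$ has the eigenvalues
$$
\omega(\xi)=\sqrt{m^2+|\xi|^2}-m\qquad\text{and}\qquad-\omega(\xi)-2m .
$$
Fix a real $\eta\in C_c^\infty(-m,m)$ equal to $1$ near $0$. Then $e^{-itH_0}\eta(H_0)$ is convolution with
$$
K_t(x)=\frac1{(2\pi)^4}\int_{\R^4}e^{ix\cdot\xi-it\omega(\xi)}a(\xi)\,d\xi,\qquad
a(\xi)=\frac{\eta(\omega(\xi))}2\bigg(I+\frac{D(\xi)}{\sqrt{m^2+|\xi|^2}}\bigg).
$$
We denote the operator by $K_t$ too. The amplitude $a$ is smooth and compactly supported. Its value at the origin is the orthogonal projection $\Pi=\frac12(I+\beta)$. This has rank two, because $\beta=-\alpha_1\beta\alpha_1$ has trace zero. Put $c=m^2/(4\pi^2)$.

\begin{lemma}\label{lem:free}
For $t\ge0$ we have $|K_t(x)|\les\la t\ra^{-2}$. For $t\ge1$ and $0\le\theta\le1$,
\begin{equation}\label{eq:K asy}
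|K_t(x)+ct^{-2}\Pi|\les t^{-2-\theta}\la x\ra^{2\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Since $K_t$ is bounded, it suffices to prove \eqref{eq:K asy} for $\theta=0$ and $\theta=1$. Write the phase as $t\Phi$, where $\Phi=y\cdot\xi-\omega(\xi)$ and $y=x/t$. On the support of $a$ we have $|\nabla\omega|\le\sqrt3/2$. If $|y|\ge\frac9{10}$, integration by parts gives $|K_t(x)|\les t^{-3}$. Both bounds follow, because $\la x\ra\gtrsim t$ in this region.

If $|y|\le\frac9{10}$, then $\Phi$ has the single critical point $\xi_y=my/\sqrt{1-|y|^2}$. The Hessian of $\Phi$ is negative definite, and the critical value is $\varphi(y)=m-m\sqrt{1-|y|^2}$. The stationary phase formula with parameters \cite[Theorems 7.7.5 and 7.7.6]{Hor} gives, uniformly in such $y$,
$$
K_t(x)=t^{-2}e^{it\varphi(y)}a_0(y)+O(t^{-3}),\qquad
a_0(y)=-\frac{a(\xi_y)}{4\pi^2\sqrt{\det\omega''(\xi_y)}} .
$$
The function $a_0$ is smooth and $a_0(0)=-c\Pi$. The difference $e^{it\varphi(y)}a_0(y)-a_0(0)$ is bounded. It is also $O(t|y|^2+|y|)=O(\la x\ra^2/t)$.
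\end{proof}

For $\im z>0$ the spectral theorem gives
\begin{equation}\label{eq:R0}
R_0(z)=B(z)+i\int_0^\infty e^{itz}K_t\,dt,\qquad B(z)=(1-\eta(H_0))R_0(z).
\end{equation}
As an operator on $L^2$, $B(z)$ is holomorphic near $z=0$. By Lemma~\ref{lem:free}, $R_0(z):X\to X^*$ extends continuously to a small half disc $\Omega=\{|z|<z_1,\ \im z\ge0\}$, where $z_1<\frac12$. On the real axis we have
$$
R_0\in\mW_2 .
$$
We put $G=R_0(0)$.

Write $V=vUv$ with the Hermitian matrices $v=|V|^{1/2}$ and $U=\operatorname{sgn}V$. We take $\operatorname{sgn}0=1$, so that $U^2=I$. As $\delta>4$, we have $v\in L^2\cap L^\infty$. So multiplication by $v$ is bounded from $L^2$ to $X$ and from $X^*$ to $L^2$. On $L^2$ define
$$
M(z)=U+vR_0(z)v,\qquad T_0=M(0).
$$
Then $M\in\mW_2$. For small $E<0$ the operator $R_0(E)$ is the resolvent at a point of the spectral gap, so $R_0(E)$ and $M(E)$ are self-adjoint. By continuity, so are $G$ and $T_0$.

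The operator $T_0-U$ is compact. Indeed, the integral in \eqref{eq:R0} has a bounded kernel and so contributes a Hilbert--Schmidt operator. Also $vB(0)$ is compact, since $v$ and the symbol of $B(0)$ are bounded and vanish at infinity. Thus $T_0$ is Fredholm of index zero.

To describe the next term of $M$, use the principal logarithm and set
$$
\ell(z)=-\log(-iz),\qquad \Gamma\phi=\Pi\int_{\R^4}v\phi\,dx\in\C^4,\qquad T_1=c\,\Gamma^*\Gamma .
$$
The integral kernel of $T_1$ is $c\,v(x)\Pi v(y)$.

\begin{lemma}\label{lem:M}
There is a norm continuous family $T_2(z)$ on $\Omega$, with $T_2\in\mW_*$, such that
\begin{equation}\label{eq:M}
M(z)=T_0+z\ell(z)T_1+zT_2(z).
\end{equation}
If $P$ is a finite rank orthogonal projection and $\la x\ra^2v\phi\in L^1$ for all $\phi\in PL^2$, then $PT_2P\in\mW_2$.
\end{lemma}

\begin{proof}
Let $\im z>0$. We use \eqref{eq:R0} together with the elementary identities
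$$
e^{itz}-1=iz\int_0^te^{isz}\,ds,\qquad
\int_0^\infty e^{isz}\,\frac{1-e^{-s}}s\,ds=\ell(z)+\log(1-iz).
$$
By Fubini's theorem they give \eqref{eq:M} with
\begin{align*}
T_2(z)&=v\,\frac{B(z)-B(0)}z\,v+\log(1-iz)T_1+\int_0^\infty e^{isz}q(s)\,ds,\\
q(s)&=-\int_s^\infty vK_tv\,dt-\frac{1-e^{-s}}s\,T_1 .
\end{align*}
The first two terms of $T_2$ are holomorphic near $0$, and $q$ is bounded. For $s\ge1$, the bound \eqref{eq:K asy} shows that the kernel of $q(s)$ satisfies
$$
|q(s)(x,y)|\les s^{-1-\theta}\,\la x\ra^{2\theta}|v(x)|\,\la y\ra^{2\theta}|v(y)|,\qquad0\le\theta\le1.
$$
Choose $\theta\in(0,1]$ with $4\theta<\delta-4$. Then $\la x\ra^{2\theta}v\in L^2$, so $\|q(s)\|\les\la s\ra^{-1-\theta}\les w_*(s)$. Thus $T_2$ is continuous on $\Omega$ and lies in $\mW_*$, and \eqref{eq:M} extends to $\Omega$ by continuity. The choice $\theta=1$ gives $\|Pq(s)P\|\les\la s\ra^{-2}$, which proves the last claim.
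\end{proof}

\begin{defin}
Let $S_1$ and $S_2$ be the orthogonal projections of $L^2$ onto $\ker T_0$ and $\ker T_0\cap\ker\Gamma$. Put $Q_0=I-S_1$ and $Q=S_1-S_2$.
\end{defin}

Both $S_1$ and $S_2$ have finite rank. The operator $T_0+S_1$ is invertible, and
\begin{equation}\label{eq:orth}
S_1T_0=0,\qquad S_2T_1=0,\qquad Q_0=(T_0+S_1)^{-1}T_0 .
\end{equation}

\section{Dispersive bounds at a regular threshold}\label{sec:reg}

We begin with two reductions that apply whether or not the threshold is regular.

\begin{lemma}\label{lem:smooth}
It suffices to prove Theorem~\ref{thm:main} with the norm $X\to X^*$ in place of $L^1\to L^\infty$.
\end{lemma}

\begin{proof}
For $\kappa>0$ and $\mu=\sqrt{m^2+\kappa^2}$ we have $(D_m-i\kappa)^{-1}=(D_m+i\kappa)(-\Delta+\mu^2)^{-1}$. The kernel of $(1-\Delta)^{-1}$ on $\R^4$ and its gradient are $O(|x|^{-3}e^{-|x|/2})$. By scaling, the kernel of $(D_m-i\kappa)^{-1}$ is $O(|x|^{-3}e^{-\mu|x|/2})$, uniformly in $\kappa$. It therefore lies in $L^{6/5}$ and has $L^1$ norm $O(1/\mu)$.

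As $V$ is bounded, we may fix $\kappa$ so large that the series in
$$
(\mH-i\kappa)^{-1}=(D_m-i\kappa)^{-1}\sum_{j\ge0}\big(-V(D_m-i\kappa)^{-1}\big)^j
$$
converges in operator norm on every $L^p$. By Young's inequality, $(\mH-i\kappa)^{-1}$ is bounded on $L^1$ and maps $L^1\to L^{6/5}\to L^{3/2}\to L^2$. Hence $\Lambda=(\mH-i\kappa)^{-3}$ is bounded from $L^1$ to $X$, and $\Lambda^*$ is bounded from $X^*$ to $L^\infty$. Finally,
$$
e^{itH}\chi(H)P_{ac}=\Lambda^*e^{itH}\chi_1(H)P_{ac}\,\Lambda,\qquad\chi_1(E)=\big((E+m)^2+\kappa^2\big)^3\chi(E).
$$
So the $X\to X^*$ bounds for $\chi_1$ give the $L^1\to L^\infty$ bounds for $\chi$, with $F_t$ replaced by $\Lambda^*F_t\Lambda$.
\end{proof}

The second reduction is Stone's formula. Suppose that $M(E)$ is invertible for all small real $E\ne0$, as we shall verify in each case. The symmetric resolvent identity
\begin{equation}\label{eq:sym}
R(z)=R_0(z)-R_0(z)vM(z)^{-1}vR_0(z)
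\end{equation}
shows that the limit $R(E)=R(E+i0):X\to X^*$ exists and is given by the same expression. The absolutely continuous part of the spectral measure of $f$ has density $\pi^{-1}\im\la R(E+i0)f,f\ra$. By polarization, for $f,g\in X$,
\begin{equation}\label{eq:stone}
\la e^{itH}\chi(H)P_{ac}f,g\ra=\int_\R e^{itE}\chi(E)\la\rho(E)f,g\ra\,dE,\qquad
\rho(E)=\frac{R(E)-R(E)^*}{2\pi i}.
\end{equation}
The integral converges absolutely, because spectral measures are finite.

Only finitely many functions from $\mW_*$ occur below. We choose $E_0$ so small that their Fourier representations, and the identities between them, hold for $|E|<E_0$. If $h=\widehat k$ there, we write
\begin{equation}\label{eq:hchi}
h_\chi(t)=\int_\R e^{itE}\chi(E)h(E)\,dE=\int_\R\widehat\chi(\tau)k(\tau-t)\,d\tau .
\end{equation}
Since $\widehat\chi$ is a Schwartz function, \eqref{eq:conv} gives
\begin{equation}\label{eq:decay}
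\|h_\chi(t)\|\les w_2(t)\ \text{ if }h\in\mW_2,\qquad
\|h_\chi(t)\|\les w_*(t)\ \text{ if }h\in\mW_* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} at a regular threshold]
By Lemma~\ref{lem:class} below, $\ker T_0=\{0\}$, so $T_0$ is invertible. Lemma~\ref{lem:wiener} gives $M^{-1}\in\mW_2$, and then $\rho\in\mW_2$ by \eqref{eq:sym}. Now \eqref{eq:main reg} follows from \eqref{eq:stone}, \eqref{eq:decay} and Lemma~\ref{lem:smooth}.
\end{proof}

\section{Dispersive bounds at a threshold that is not regular}\label{sec:sing}

The resolvent is now singular at $E=0$. We work instead with $ER(E)$, which corresponds to the time derivative of the evolution. We need three facts, proved in Corollary~\ref{cor:class}:
\begin{equation}\label{eq:facts}
\rank Q=r\le2,\qquad S_2T_2(0)S_2\text{ is invertible on }S_2L^2,\qquad S_1T_2S_1\in\mW_2 .
\end{equation}
Either of $Q$ and $S_2$ may be zero in what follows.

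\begin{lemma}\label{lem:log}
The function $1/\ell(E)$, extended by $0$ at $E=0$, belongs to $\mW_*$.
\end{lemma}

\begin{proof}
The function $1/\log\zeta$ is bounded and holomorphic on the disc $|\zeta|<\frac12$ slit along the negative axis. Its boundary values at $-u\pm i0$ are $1/(\log u\pm i\pi)$. By Cauchy's formula,
$$
\frac1{\log\zeta}=h(\zeta)+\int_0^{1/2}\frac{du}{(u+\zeta)(\pi^2+\log^2u)},
$$
where the contribution $h$ of the circle is holomorphic for $|\zeta|<\frac12$. At $\zeta=-iE$ the left side is $-1/\ell(E)$. The integral is then $\widehat k(E)$, where $k$ is a truncated form of Ramanujan's integral:
$$
k(t)=\mathbf 1_{\{t>0\}}\int_0^{1/2}\frac{e^{-tu}}{\pi^2+\log^2u}\,du .
$$
This function is bounded. For $t\ge4$, splitting at $u=t^{-1/2}$ gives $0\le k(t)\le4t^{-1}(\log t)^{-2}+e^{-\sqrt t}$.
\end{proof}

\begin{prop}\label{prop:inv}
The operator $M(E)$ is invertible for small real $E\ne0$, and $Y(E)=EM(E)^{-1}$ extends to an element of $\mW_*$.
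\end{prop}

\begin{proof}
For $E\ne0$ consider the invertible operator $J(E)=Q_0+(E\ell(E))^{-1}Q+E^{-1}S_2$. By \eqref{eq:M} and \eqref{eq:orth},
$$
A:=JM=Q_0M+QT_1+\ell^{-1}QT_2+S_2T_2 .
$$
The right side is in $\mW_*$ by Lemmas~\ref{lem:wiener}, \ref{lem:M} and \ref{lem:log}. Its value at zero is
$$
A(0)=T_0+QT_1+S_2T_2(0).
$$
This is a finite rank perturbation of $T_0$, so it is Fredholm of index zero.

Suppose $A(0)\phi=0$. The three summands have orthogonal ranges, so each annihilates $\phi$. The first gives $\phi\in S_1L^2$. The second, with $S_2T_1=0$, gives $S_1T_1\phi=0$. Hence $c|\Gamma\phi|^2=\la T_1\phi,\phi\ra=0$, that is, $\phi\in S_2L^2$. The third now gives $\phi=0$, by \eqref{eq:facts}.

Thus $A(0)$ is invertible, and $A^{-1}\in\mW_*$ by Lemma~\ref{lem:wiener}. It follows that $M=J^{-1}A$ is invertible for small $E\ne0$, and that $Y=A^{-1}(EQ_0+\ell^{-1}Q+S_2)\in\mW_*$.
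\end{proof}

We next describe the terms that go into the remainder. For integrable $k$, put $k^\sharp(t)=\int_{-\infty}^tk(s)\,ds$.

\begin{defin}
We write $f\in\mI$ if $f=\widehat k$ near $0$, where $\|k(t)\|\les w_*(t)$ and $\|k^\sharp(t)\|\les\la t\ra^{-1}$ on $\R$. We write $f\equiv g$ if $f-g\in\mI$.
\end{defin}

\begin{lemma}\label{lem:ideal}
The class $\mI$ has the following properties.
\begin{enumerate}[a)]
\item It is closed under sums, adjoints, and multiplication on either side by elements of $\mW_*$.
\item If $f\in\mW_2$, then $f\equiv f(0)$.
\item If $h\in\mI$, then $\|\int_t^\infty h_\chi(s)\,ds\|\les\la t\ra^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treating $|t-s|\ge|t|/2$ and $|t-s|<|t|/2$ separately, we find
\begin{equation}\label{eq:1/t}
\int_\R\frac{w_*(s)}{\la t-s\ra}\,ds\les\frac1{\la t\ra}+w_*(t)\log(2+|t|)\les\frac1{\la t\ra}.
\end{equation}
We have $(k_1*k_2)^\sharp=k_1^\sharp*k_2=k_1*k_2^\sharp$, so \eqref{eq:1/t} and Lemma~\ref{lem:wiener} prove the claim about products. The decay of $k^\sharp$ at $+\infty$ forces $\int k=0$. The primitive of $k(-t)^*$ is then $-k^\sharp(-t)^*$, which proves the claim about adjoints. Sums are clear.

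For b), write $f-f(0)=\widehat k$ near $0$ with $k=O(w_2)$. Then $\int k=0$, so $k^\sharp(t)=-\int_t^\infty k$. Using this formula for $t>0$ and the definition for $t\le0$ gives $k^\sharp(t)=O(\la t\ra^{-1})$.

For c), formula \eqref{eq:hchi} gives $\int_t^\infty h_\chi(s)\,ds=\int\widehat\chi(\tau)k^\sharp(\tau-t)\,d\tau$. Since $|\widehat\chi|\les w_*$, the bound follows from \eqref{eq:1/t}.
\end{proof}

So in a product of elements of $\mW_*$, any factor from $\mW_2$ may be replaced by its value at zero, modulo $\mI$. This rule determines the finite rank term.

\begin{prop}\label{prop:rank}
Let $Z=(Y-Y^*)/(2\pi i)$. There is an orthogonal projection $S$ of rank $r$, independent of $E$, such that $Z\equiv SZS$.
\end{prop}

\begin{proof}
We have $T_0Y\equiv MY=EI\equiv0$, and likewise $T_0Y^*\equiv M^*Y^*\equiv0$. By the last identity in \eqref{eq:orth},
\begin{equation}\label{eq:Y}
Y\equiv S_1Y,\qquad Y^*\equiv S_1Y^* .
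\end{equation}
Next, \eqref{eq:M} and \eqref{eq:orth} give $S_2M=ES_2T_2$ and $S_2M^*=ES_2T_2^*$. Hence $S_2T_2Y=S_2T_2^*Y^*=S_2$. Since $M=M^*$ for small $E<0$, we also get $S_2T_2(0)=S_2T_2(0)^*$.

Put $L=S_2T_2(0)S_1$. Using first \eqref{eq:Y} and then $S_1T_2S_1\in\mW_2$, we find
$$
S_2\equiv S_2T_2S_1Y\equiv LY,\qquad S_2\equiv S_2T_2^*S_1Y^*\equiv LY^* .
$$
Subtracting gives $LZ\equiv0$.

Let $S$ be the orthogonal projection onto $S_1L^2\cap\ker L$. By \eqref{eq:facts}, $L$ maps $S_1L^2$ onto $S_2L^2$, so $\rank S=\rank S_1-\rank S_2=r$. The operator $L$ has finite rank, and $S_1-S$ is the projection onto $(\ker L)^\perp$. Therefore $S_1-S=L'L$ for some bounded $L'$. With \eqref{eq:Y} this yields
$$
Z\equiv S_1Z=SZ+L'LZ\equiv SZ .
$$
Since $Z$ is self-adjoint, also $Z\equiv ZS$, and so $Z\equiv SZS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} at a threshold that is not regular]
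By \eqref{eq:sym}, Proposition~\ref{prop:inv} and Lemma~\ref{lem:ideal},
$$
ER=ER_0-R_0vYvR_0\equiv-GvYvG .
$$
Subtracting the adjoint and applying Proposition~\ref{prop:rank}, we obtain
\begin{equation}\label{eq:Erho}
E\rho=-GvSZSvG+h,\qquad Z\in\mW_*,\quad h\in\mI .
\end{equation}

Let $u(t)=e^{itH}\chi(H)P_{ac}$ and $f,g\in X$. By \eqref{eq:stone}, the function $\la u(t)f,g\ra$ has derivative $i\la(E\rho)_\chi(t)f,g\ra$. It tends to zero as $t\to\infty$ by the Riemann--Lebesgue lemma. Therefore, as operators from $X$ to $X^*$,
$$
u(t)=-i\int_t^\infty(E\rho)_\chi(s)\,ds=F_t-i\int_t^\infty h_\chi(s)\,ds,
$$
where, by \eqref{eq:Erho},
$$
F_t=i\,GvS\bigg(\int_t^\infty Z_\chi(s)\,ds\bigg)SvG .
$$
The rank of $F_t$ is at most $\rank S=r$. By \eqref{eq:decay}, $\|F_t\|_{X\to X^*}\les\int_t^\infty w_*\les1/\log t$ for $t>2$. By Lemma~\ref{lem:ideal}\,c), $\|u(t)-F_t\|_{X\to X^*}\les1/t$. Multiplying by $e^{itm}$ and applying Lemma~\ref{lem:smooth} gives \eqref{eq:main sing}.
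\end{proof}

\section{Classification of the threshold obstructions}\label{sec:class}

It remains to identify $\ker T_0$ with $\mN$ and to prove \eqref{eq:facts}. The identification follows the standard argument; compare \cite{JK} and \cite[Section 5]{GLL}. We then take the imaginary part of \eqref{eq:M} at $z=i\eps$. This both separates eigenfunctions from resonances and gives the invertibility of $S_2T_2(0)S_2$.

\begin{lemma}\label{lem:G}
Let $f\in X$. Then $H_0Gf=f$ in the sense of distributions, and $Gf\in L^{2,-s}$ for every $s>0$. Moreover $\|R_0(i\eps)f\|_2\to\|Gf\|_2\in[0,\infty]$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Let $\mathcal Ff\in L^2\cap L^\infty$ be the Fourier transform of $f$ in $x$. The matrix $D(\xi)$ is Hermitian, so for $\xi\ne0$ the quantity $|(D(\xi)-m-i\eps)^{-1}\mathcal Ff(\xi)|$ increases to $|(D(\xi)-m)^{-1}\mathcal Ff(\xi)|$ as $\eps\downarrow0$. Also
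$$
(D(\xi)-m)^{-1}=|\xi|^{-2}(D(\xi)+m)=O(|\xi|^{-2}+|\xi|^{-1}).
$$
Dominated convergence gives $\mathcal F(Gf)=(D(\xi)-m)^{-1}\mathcal Ff$ as tempered distributions, and hence $H_0Gf=f$. Monotone convergence gives the limit of the norms.

The function $\mathcal F(Gf)$ is in $L^2$ on $|\xi|>1$, and in $L^q$ on $|\xi|\le1$ for every $q<2$. By the Hausdorff--Young inequality, $Gf\in L^2+L^p$ for every $p>2$. Finally, $L^p\subset L^{2,-s}$ when $s>2-4/p$.
\end{proof}

\begin{lemma}\label{lem:class}
The map $\phi\mapsto\psi=-Gv\phi$ is a bijection from $\ker T_0$ onto $\mN$, with inverse $\psi\mapsto Uv\psi$. We have $\psi\in L^2$ if and only if $\Gamma\phi=0$, and in that case $\|\psi\|_2^2=\re\la T_2(0)\phi,\phi\ra$.
\end{lemma}

\begin{proof}
Let $T_0\phi=0$ and $\psi=-Gv\phi$. Then $v\psi=U\phi$, so $\phi=Uv\psi$. By Lemma~\ref{lem:G}, $H_0\psi=-v\phi=-V\psi$ and $\psi\in\mN$.

Conversely, let $\psi\in L^{2,-2}$ solve $H\psi=0$, and put $\phi=Uv\psi\in L^2$. The function $\psi+Gv\phi$ lies in $L^{2,-2}$. It is annihilated by $H_0$, and hence by $(D_m+m)H_0=-\Delta$. A tempered harmonic function is a polynomial, and $L^{2,-2}(\R^4)$ contains no nonzero polynomial. So $\psi=-Gv\phi$, and $T_0\phi=v\psi+vGv\phi=0$.

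For the last statement, recall that $\im\la R_0(i\eps)f,f\ra=\eps\|R_0(i\eps)f\|_2^2$. Since $U$ and $T_0$ are self-adjoint and $\ell(i\eps)=\log(1/\eps)$, the expansion \eqref{eq:M} gives
$$
\|R_0(i\eps)v\phi\|_2^2=\frac1\eps\im\la M(i\eps)\phi,\phi\ra
=c\,|\Gamma\phi|^2\log\frac1\eps+\re\la T_2(i\eps)\phi,\phi\ra .
$$
Let $\eps\downarrow0$. The left side tends to $\|\psi\|_2^2$ by Lemma~\ref{lem:G}. The right side tends to infinity if $\Gamma\phi\ne0$, and to $\re\la T_2(0)\phi,\phi\ra$ otherwise.
\end{proof}

The proof shows that every solution in $L^{2,-2}$ belongs to $\mN$. So the definition of $\mN$ is unchanged if one requires $\psi\in L^{2,-s}$ for a single small $s>0$.

\begin{corollary}\label{cor:class}
The three statements in \eqref{eq:facts} hold.
\end{corollary}

\begin{proof}
The bijection of Lemma~\ref{lem:class} maps $S_1L^2$ onto $\mN$ and $S_2L^2$ onto $\mN\cap L^2$. Hence $\rank Q=r$. The map $\Gamma$ is injective on $QL^2$ and takes values in the range of $\Pi$, so $r\le2$.

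If $0\ne\phi\in S_2L^2$, then $\re\la T_2(0)\phi,\phi\ra=\|\psi\|_2^2>0$. Thus $S_2T_2(0)S_2$ is injective on the finite dimensional space $S_2L^2$, and so it is invertible there.

Finally, let $\phi\in S_1L^2$, so that $v\phi=V\psi$ with $\psi\in\mN$. For $0<s<\delta-4$,
$$
\|\la x\ra^2v\phi\|_1\le\|\la x\ra^{2+s}V\|_2\,\|\la x\ra^{-s}\psi\|_2<\infty .
$$
Lemma~\ref{lem:M} with $P=S_1$ now gives $S_1T_2S_1\in\mW_2$.
\end{proof}

\end{document}
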